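\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\allowdisplaybreaks

\begin{document}
\title{Space--Time Codes over Arbitrary Constellations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Linearized Reed--Solomon codes yield rate--diversity optimal space--time codes for $L$ fading blocks when the constellation has more than $L$ points and carries a finite field structure. We show that neither condition is needed to approach the tradeoff. For an arbitrary constellation of $q$ points, $n_t$ transmit antennas and block duration $T$, the largest normalized rate loss over all $L$ and all diversity gains tends to zero if and only if $q^{\max\{n_t,T\}}$ tends to infinity. The proof counts low-rank matrices with entries in a given set. It also settles, for linear corank, a conjecture on the rank of random sign matrices. Finally, we give two families of exactly optimal codes with more blocks than constellation points.
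\end{abstract}

\begin{IEEEkeywords}
Constellations, random matrices, rate--diversity tradeoff, space--time codes, sum-rank codes.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{T}{his} paper asks which constellations can reach the rate--diversity tradeoff for multiblock space--time codes. Shehadeh and Kschischang \cite{SK} reach it for $L$ fading blocks when the constellation size $q$ is a prime power, the constellation admits a rank-metric-preserving map from $\FF_q$, and $q>L$. They leave open whether the last requirement is fundamental. Write $n$ and $m$ for the smaller and the larger of the number of transmit antennas $n_t$ and the block duration $T$. We prove the following.

1) Every constellation approaches the tradeoff, for all $L$ and all diversity gains, with a normalized rate loss that tends to zero as $q^m\to\infty$ (Theorem~\ref{main}). This covers BPSK with many antennas, and large constellations of any shape with few antennas. The loss is always at least $q^{-m}$, so the condition $q^m\to\infty$ is also necessary.

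2) Exact optimality does not require $q>L$ either. For suitable constellations, we extend the explicit construction of \cite{SK} from $L<q$ to $L<q^{m/n}$, for every diversity gain (Theorem~\ref{rect}). For $T=n_t\geq2$ and diversity gain $3$, we obtain optimal codes with $L$ of order $q\log q$, although no maximum sum-rank distance code over $\FF_q$ has $q$ blocks in this case (Theorem~\ref{square}).

3) As a by-product, a random $n\times n$ sign matrix has corank at least $k$ with probability $2^{-kn+o(n^2)}$ (Corollary~\ref{random}). This confirms a conjecture of Vu when $k$ is proportional to $n$.

The codes of Theorems~\ref{main} and~\ref{square} are not explicit, and the convergence in Theorem~\ref{main} is slow. These are results on which parameters are possible, and we make no claim about decoding or performance at finite SNR.

Section~\ref{setting} states the problem and the main theorem and reviews earlier work. Section~\ref{other} draws consequences for signalling complexity and for random matrices. Section~\ref{counting} proves the two counting results on which the main theorem rests. Section~\ref{codes} constructs the codes, and Section~\ref{end} lists what remains open.

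\section{Setting, Problem Statement, and Basic Results}\label{setting}

\subsection{Codes and Diversity}

A \emph{constellation} is a finite set $\A\subset\CC$ of size $q\geq2$. An $L$-block $n_t\times T$ code \emph{completely over} $\A$ is a set $\mathcal X$ of tuples $X=(X_1,\dots,X_L)$ of $n_t\times T$ matrices with entries in $\A$. Its \emph{rate} is $R=(LT)^{-1}\log_q|\mathcal X|$. On the Rayleigh block-fading channel, its \emph{transmit diversity gain} is the minimum, over distinct codewords, of the \emph{sum-rank distance}
\[
\sum_{\ell=1}^L\rank(X_\ell-X'_\ell),
\]
with ranks taken over $\CC$ \cite[Theorem~1]{SK}. Transposition preserves rank, so we regard sub-codewords as $n\times m$ matrices, where
\[
n=\min\{n_t,T\},\qquad m=\max\{n_t,T\}.
\]
We put $Q=q^m$. Logarithms without a subscript are natural. The letter $C$ and the constants implied by $O(\cdot)$ denote absolute constants unless stated otherwise.

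We will often use the following fact. An affine subspace of $\CC^n$ of dimension $s$ contains at most $q^s$ points of $\A^n$, because some $s$ coordinates determine its points.

\subsection{The Gap to the Rate--Diversity Tradeoff}

For $1\leq d\leq Ln$, let $M(L,d)$ be the largest size of a code completely over $\A$ with diversity gain at least $d$. The rate--diversity tradeoff \cite{EH,LK} says that
\begin{equation}\label{singleton}
M(L,d)\leq q^{m(Ln-d+1)},
\end{equation}
or equivalently $R/n_t\leq1-(d-1)/(Ln)$. A code attaining this bound is \emph{rate--diversity optimal}.

\begin{definition}[Gap]
The \emph{gap} of $(\A,n_t,T)$ is
\[
\Gamma=\sup_{L,d}\left(1-\frac{d-1}{Ln}-\frac{\log_qM(L,d)}{Lnm}\right),
\]
where $L\geq1$ and $1\leq d\leq Ln$.
\end{definition}

Thus $\Gamma$ is the worst loss in $R/n_t$ against the tradeoff. One might hope for a constellation with $\Gamma=0$, but there is none.

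\begin{proposition}[Lower Bound on the Gap]\label{plotkin}
Every constellation has $\Gamma\geq1/Q$.
\end{proposition}
\begin{proof}
Let $N=Ln$ and $d=\lfloor(1-1/Q)N\rfloor+1$. The rank of a matrix is at most its number of nonzero rows. A code with diversity gain at least $d$ is therefore a $Q$-ary code of length $N$ and Hamming distance at least $d$. By the Plotkin bound,
\[
M(L,d)\leq\frac{d}{d-(1-1/Q)N}\leq QN.
\]
Since $1-(d-1)/N\geq1/Q$, the claim follows on letting $L\to\infty$.
\end{proof}

Our main result says that a small value of $Q$ is the only obstacle to a small gap. Put
\[
\lambda=\min\{\sqrt{\log q},\,n+\log\log q\},\qquad
\eta=\frac{q\log\log n}{\sqrt{\log n}},
\]
where $\eta$ is used only for $n\geq16$.

\begin{theorem}[Tradeoff over Arbitrary Constellations]\label{main}
For every constellation $\A$ and all $n_t$ and $T$,
\begin{align}
\Gamma&\leq C\,\frac{n\lambda+\log m}{m\log q},\label{gapA}\\
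\Gamma&\leq C\eta\quad\text{if }n\geq16.\label{gapB}
\end{align}
Consequently, for $Q\geq16$,
\begin{equation}\label{gapC}
\frac1Q\leq\Gamma\leq\frac{C}{\sqrt{\log\log\log Q}}.
\end{equation}
Along any sequence of triples $(\A,n_t,T)$, the gap tends to zero if and only if $Q\to\infty$.
\end{theorem}

The proof is in Section~\ref{arbitrary}. For fixed $n$, the bound \eqref{gapA} is a loss of $O(n+\log\log q)$ bits per antenna per channel use, out of $\log_2q$.

\subsection{Existing Constructions}

The multiblock problem was posed in \cite{EH,LK}. The solution in \cite{SK} maps linearized Reed--Solomon codes \cite{MP} into $\CC$. These are maximum sum-rank distance (MSRD) codes with up to $q-1$ blocks. Mart\'inez-Pe\~nas and Puchinger \cite{MPP} allow constellations coming from finite chain rings, with $L$ smaller than the size of the residue field. MSRD codes with more blocks are known for certain rectangular shapes and distances \cite{MPgen,Gia}. Upper bounds on the number of blocks are given in \cite{BGR,AZ}.

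For unbounded $L$, linearized algebraic geometry codes \cite{BC,BBGM} come within $O(q^{-1/2})$ of the tradeoff when $q$ is a large square prime power. For a constellation with a rank-metric-preserving map from such a field, this is a smaller asymptotic loss than \eqref{gapA}. It does not vanish as antennas are added, and it gives nothing for BPSK. For $n=m\to\infty$ and $d=\delta Ln$, the Gilbert--Varshamov bound over $\FF_q$ gives a normalized rate of about $(1-\delta)^2$, whereas the tradeoff is $1-\delta$.

All of this work bounds the complex rank from below by a rank over a finite field or ring. Over $\FF_q$ there are about $q^{r(n+m-r)}$ matrices of rank $r$. We will show that over $\CC$ the relevant number is close to $q^{rm}$ for every constellation, and this is the exponent that \eqref{singleton} requires.

\section{Other Perspectives}\label{other}

\subsection{Signalling Complexity}

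Fix $0<\varepsilon<1$. Suppose that we want diversity gain at least $(1-\varepsilon)Ln$ at a rate of at least $\rho$ bits per channel use per transmit antenna. By \eqref{singleton}, doing so for all $L$ requires $q\geq2^{\rho/\varepsilon}$. The constellations used for this purpose in \cite{SK} have more than $L$ points. That dependence on $L$ can be removed.

\begin{corollary}[Bounded Constellations]
Codes with these parameters exist for every $L$ over any constellation of size $q$ in each of the following cases:
\begin{itemize}
\item $q>2^{\rho/\varepsilon}$, and $m$ is large enough in terms of $q,\rho,\varepsilon$;
\item $\log_2q\geq(\sqrt{\rho/\varepsilon}+C/\varepsilon)^2$, with $n_t$ and $T$ arbitrary.
\end{itemize}
\end{corollary}
\begin{proof}
Take $d=\lceil(1-\varepsilon)Ln\rceil$. A largest code carries at least $(\varepsilon-\Gamma)\log_2q$ bits per channel use per antenna. Use \eqref{gapC} in the first case. In the second, use the consequence $\Gamma=O(1/\sqrt{\log_2q})$ of \eqref{gapA}.
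\end{proof}

\subsection{The Rank of Random Matrices}

Vu \cite{Vu} conjectured that a random $n\times n$ sign matrix has corank at least $k$ with probability $(1/2+o(1))^{kn}$; see also \cite{HKSS}. This is known for $k=1$ \cite{Tik}, for fixed $k$ \cite{JSS}, and for $k=o(\sqrt{\log n})$ \cite{SW}. Hunter, Kwan, Sauermann, and Sawhney \cite{HKSS} proved the upper bound $e^{-ckn}$ for all $k$, with a small constant $c>0$. We obtain the sharp constant for large $k$.

\begin{corollary}[Large Corank]\label{random}
Let $X$ be uniform on $\A^{n\times n}$, with $n\geq16$ and $1\leq k<n$. Then
\[
q^{-kn}\leq\Pr(\rank X\leq n-k)\leq q^{-kn+C\eta n^2}.
\]
For fixed $q$, the probability is thus $(1/q+o(1))^{kn}$ whenever $k\sqrt{\log n}/(n\log\log n)\to\infty$.
\end{corollary}
\begin{proof}
The lower bound is the probability that the first $k+1$ rows agree. The upper bound is Proposition~\ref{small} below.
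\end{proof}

\section{Counting Low-Rank Differences}\label{counting}

We count a matrix by describing its column space and then placing each column in that space, as in \cite{KKS,HKSS}. The aim is to show that a space containing many points of $\A^n$ has a short description. We do this by cell decompositions when $q$ is large, and by the geometry of numbers when $q$ is small.

Katznelson \cite{Kat} counted integer matrices of fixed dimensions and rank. For arbitrary real sets, singular $2\times2$ differences were counted by Roche-Newton and Rudnev \cite{RR}, and power savings for larger determinants appear in \cite{SS}.

\subsection{Background on Polynomial Partitions}

We need two known results.
\begin{itemize}
\item \emph{Polynomial partitioning} \cite{GK}. For finite $\B\subset\RR^2$ and $\beta\geq1$, there is a nonzero real polynomial $f$ of degree $O(\sqrt\beta)$ such that each component of $\{f\neq0\}$ contains at most $|\B|/\beta$ points of $\B$.
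\item \emph{Sign conditions} \cite{BPR}. Take $k$ polynomials of degree at most $D\geq1$ on $\RR^v$. The sets on which their signs in $\{-,0,+\}$ are prescribed have at most $5^k(2D)^v$ connected components in total.
\end{itemize}
Partitioning each factor of a product is an idea from incidence geometry \cite{ST,SZ}. We need a version that handles the points on the curve and keeps track of the dimension.

\begin{lemma}[Product Partitions]\label{partition}
There is an absolute constant $C_0\geq1$ with the following property. For $\beta\geq1$, each finite $\B\subset\CC$ has a partition $\Pi_\beta(\B)$ into parts of size at most $\max\{1,|\B|/\beta\}$ such that, for any $\B_1,\dots,\B_n$, a complex affine subspace $F\subseteq\CC^n$ of dimension $s$ meets at most $C_0^n\beta^s$ products $P_1\times\dots\times P_n$ with $P_i\in\Pi_\beta(\B_i)$.
\end{lemma}
\begin{proof}
Identify $\CC$ with $\RR^2$ and take a square-free partitioning polynomial $f$ for $\B$. Its derivative $f'$ in a generic direction is coprime to $f$. Call the components of the sign conditions of $(f,f')$ \emph{strata}. A stratum with $f\neq0$ contains at most $|\B|/\beta$ points of $\B$. A stratum with $f=f'=0$ is a point, by B\'ezout's theorem. A stratum with $f=0$ and $f'\neq0$ is an open arc, by the implicit function theorem.

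Along each arc, mark every $(\lfloor|\B|/\beta\rfloor+1)$th point of $\B$. There are at most $\beta$ marks in total. The \emph{pieces} are the marks, the open subarcs into which they cut the arcs, and the other strata. Their intersections with $\B$ form $\Pi_\beta(\B)$. Let $c^+$ denote the closure of a piece $c$ within its stratum. It adds at most two marks to $c$.

Now let $f_i$ be the polynomial for $\B_i$, and suppose that a product of pieces $c_1\times\dots\times c_n$ meets $F$. Choose $y\in F\cap\prod_ic_i^+$ with as many marked coordinates as possible. Let $F'\subseteq F$ be the affine subspace obtained by fixing those coordinates. Let $\Sigma$ be the component containing $y$ of its sign condition on $F'$, with respect to the $2n$ polynomials $f_i(z_i)$ and $f_i'(z_i)$. This set is semialgebraic, hence path connected.

Along a path in $\Sigma$ from $y$, each coordinate stays in one stratum. No unmarked coordinate can reach a mark: at the first such time we would have a point of $F\cap\prod_ic_i^+$ with more marked coordinates than $y$. Hence $(F',\Sigma)$ determines the piece containing each $y_i$. The piece $c_i$ is that piece or one of two subarcs adjacent to the mark $y_i$. So each pair $(F',\Sigma)$ accounts for at most $3^n$ products.

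If $F'$ has codimension $a$ in $F$, it is determined by $a$ coordinates and their marks, giving at most $\binom na\beta^a$ choices. Its real dimension is $2(s-a)$, so there are at most $C^n\beta^{s-a}$ choices of $\Sigma$. Summing over $a$ gives at most $(6C)^n\beta^s$ products.
\end{proof}

\subsection{Large Constellations}

Let $P_r$ be the number of ordered pairs $X,X'\in\A^{n\times m}$ with $\rank(X-X')=r$.

\begin{proposition}[Counting by Cells]\label{large}
For $0\leq r\leq n\leq m$,
\[
P_r\leq q^{(n+r)m}\exp\bigl(C(n^2\lambda+n\log m)\bigr).
\]
\end{proposition}
\begin{proof}
Fix $\kappa\geq2$, and put $\tau=\lceil\log_\kappa q\rceil$, $\nu=\min\{n,\tau\}$ and $H=(\tau+1)^n$. Fix the partitions of Lemma~\ref{partition} once and for all.

A \emph{box of level $t$} is a product of $n$ subsets of $\A$, each of size at most $\max\{1,q\kappa^{-t}\}$. Boxes of level $\tau$ are points. For $u\geq1$, applying $\Pi_{\kappa^u}$ to each factor splits a box $B$ of level $t$ into boxes of level $t+u$. Write $B[u,x]$ for the one containing $x$, and let $B[0,x]=B$.

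\emph{Step 1: the profile of a point.} Let $V\subseteq\CC^n$ be a subspace, let $x\in\A^n$, and put $S=(x+V)\cap\A^n$. Write $s(B)$ for the dimension of the affine hull of $S\cap B$. Start with $B_0=\A^n$ and $t_0=0$. While $s_i=s(B_i)$ is positive, take the least $u$ with $s(B_i[u,x])<s_i$, and set
\[
t_{i+1}=t_i+u,\quad B_{i+1}=B_i[u,x],\quad B'_{i+1}=B_i[u-1,x].
\]
Then $t_{i+1}\leq\tau$ and $s(B'_{i+1})=s_i$. The process stops after $G\leq\nu$ steps, with $s_G=0$ and $S\cap B_G=\{x\}$. The sequences $(t_i)$ and $(s_i)$ form the \emph{profile} of $x$. There are at most $H$ sequences $(t_i)$ and at most $2^nH$ profiles. Put
\[
\sigma=\sum_{i<G}s_i(t_{i+1}-t_i)=\sum_{i<G}(s_i-s_{i+1})t_{i+1}
\]
and $w(x)=HC_0^{n\nu}\kappa^\sigma$.

Fix a sequence $(t_i)$ and descend at random from $B_0$. At step $i$, split the current box with $u=t_{i+1}-t_i$ and move to a uniformly chosen part that meets $S$. If $x\in S$ has this sequence, then the descent ends at its box $B_G$ with probability at least $H/w(x)$, by Lemma~\ref{partition} applied to the affine hull of each $S\cap B_i$. Distinct such points have distinct final boxes. Summing over the sequences gives $\sum_{x\in S}1/w(x)\leq1$. Therefore at least half of the points of $S$ satisfy
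\begin{equation}\label{typical}
|S|\leq2w(x).
\end{equation}

\emph{Step 2: describing a pair.} Let $X-X'$ have column space $V$ of dimension $r$. In this step, $X_c$ denotes column $c$ of $X$. The set $(X'_c+V)\cap\A^n$ contains both $X_c$ and $X'_c$. Let $S$ be a largest of these $m$ sets, with index $c^*$, breaking ties by the least index. By Step 1, $P_r$ is at most the sum of $2/|S|$ over all triples $(X,X',x)$ in which $x\in S$ satisfies \eqref{typical}. We specify such a triple in five stages.
\begin{enumerate}
\item Give $c^*$ and the profile of $x$. There are at most $m2^nH$ choices.
\item Give $x$ and the columns $X'_c$ with $c\neq c^*$. There are $q^{nm}$ choices. The boxes $B'_i$ are now known.
\item For each $i<G$, give $s_i-s_{i+1}$ points of $B'_{i+1}$, chosen so that all these points and $x$ span the affine hull of $S$. This is possible because $s(B'_{i+1})=s_i$. Since $|B'_{i+1}|\leq(q\kappa^{1-t_{i+1}})^n$, there are at most $(q\kappa)^{ns_0}\kappa^{-n\sigma}$ choices.
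\item Give $r-s_0$ indices $c$ and their columns $X_c$, such that the vectors $X_c-X'_c$ span $V$ modulo the direction space of that hull. None of these indices is $c^*$, since $X_{c^*},X'_{c^*}\in S$. There are at most $m^nq^{n(r-s_0)}$ choices. Now $V$ and $S$ are known.
\item Give $X'_{c^*}$ and the remaining columns of $X$. Each lies in a known set of size at most $|S|$, so there are at most $|S|^{m+1}$ choices.
\end{enumerate}
With the weight $2/|S|$, the last stage contributes at most
\[
2|S|^m\leq2q^{r(m-n)}\bigl(2HC_0^{n\nu}\kappa^\sigma\bigr)^n,
\]
by $|S|\leq q^r$, $m\geq n$ and \eqref{typical}. When we multiply the five bounds, the factors $\kappa^{\pm n\sigma}$ cancel, leaving
\[
P_r\leq q^{(n+r)m}\,(2mH)^{n+1}\,2^n\,\kappa^{n^2}C_0^{n^2\nu}.
\]
The logarithm of the factor after $q^{(n+r)m}$ is
\[
O\bigl(n\log m+n^2(\log\kappa+\nu+\log(\tau+1))\bigr).
\]
The choices $\kappa=e^{\sqrt{\log q}}$ and $\kappa=2$ give the two terms in the definition of $\lambda$.
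\end{proof}

\subsection{Background on Lattices}

When $q$ is bounded and $n=m$, Proposition~\ref{large} loses a factor $C^{n^2}$, which is too much. We remove it using lattices.

A subspace $U\subseteq\RR^N$ is \emph{rational} if it is spanned by integer vectors. Its \emph{height} is $h(U)=\log\det(U\cap\ZZ^N)\geq0$, with $h(\{0\})=0$. Only finitely many rational subspaces have height below a given bound, so the minima taken below exist. We use four standard facts; see \cite{Gra,RS} for the first three and \cite{LLS} for the last.
\begin{itemize}
\item[(L1)] $h(U+U')+h(U\cap U')\leq h(U)+h(U')$. In particular, intersecting with a coordinate subspace does not increase height.
\item[(L2)] If $U\subseteq U'$, the orthogonal projection of $U'\cap\ZZ^N$ onto $U^\perp$ is a lattice of determinant $e^{h(U')-h(U)}$.
\item[(L3)] A primitive sublattice $\Lambda'$ of the dual lattice $\Lambda^*$ has determinant $\det(\Lambda\cap\Lambda'^\perp)/\det\Lambda$.
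\item[(L4)] A lattice $\Lambda$ of rank $j$ has a basis with $\prod_a\|b_a\|\leq j^j\det\Lambda$.
\end{itemize}
Minimizing height minus a multiple of dimension, as we do repeatedly, is the device behind the canonical filtration of a lattice \cite{Gra}. The main outside ingredient is the following form of a theorem of Regev and Stephens-Davidowitz, obtained from theirs by rescaling.

\begin{theorem*}[Reverse Minkowski Theorem \cite{RS}]
Let $\theta=10(\log N+2)$ and $a\in\RR$. Suppose that $\Lambda$ has rank at most $N$ and that every sublattice $\Lambda'$ satisfies $\det\Lambda'\geq e^{a\rank\Lambda'}$. Then the number of vectors of $\Lambda$ of norm at most $\rho$ is at most
\begin{equation}\label{RM}
\tfrac32\exp(\pi\theta^2\rho^2e^{-2a}).
\end{equation}
\end{theorem*}

\subsection{Subspaces of Small Height}

The next lemma says that there are few subspaces of small height, if we ignore changes of small dimension.

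\begin{lemma}[Approximation of Subspaces]\label{height}
Let $N\geq16$, $K\geq1$ and $J=16KN/\log N$. There is a family $\mathcal F$ of rational subspaces of $\RR^N$ with
\[
\log|\mathcal F|=O(K^2N^2/\log N)
\]
such that, for each rational $U$ with $h(U)\leq KN$, some $W\in\mathcal F$ satisfies
\[
\dim(U+W)\leq\min\{\dim U+5J,\ \dim W+J\}.
\]
\end{lemma}
\begin{proof}
All subspaces in this proof are rational. Put $\mu=(\log N)/16$, so that $J=KN/\mu$. We find a small subspace $U_1\subseteq U$ modulo which most of $U$ is spanned by short vectors, and then count the possibilities.

\emph{Step 1: choosing $U_1$.} Choose a set $I_0$ of coordinates on which the projection of $U$ is bijective. For $I\subseteq I_0$, let $U_I$ consist of the vectors of $U$ that vanish on $I_0\setminus I$. Then $\dim U_I=|I|$, and $h(U_I)\leq KN$ by (L1). Define
\[
F_I(Y)=h(Y)+2\mu(|I|-\dim Y),\quad f(I)=\min_{Y\subseteq U_I}F_I(Y).
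\]
We have $f(\emptyset)=0$ and $f(I)\leq h(U_I)\leq KN$. Fix $I$ maximizing $f(I)-\mu|I|$. Then $|I|\leq J$, and
\begin{equation}\label{increment}
f(I\cup\{i\})\leq f(I)+\mu\qquad(i\in I_0\setminus I).
\end{equation}
Let $U_1$ minimize $h(Y)-4\mu\dim Y$ over $Y\subseteq U_I$. Comparison with the zero subspace gives $h(U_1)\leq4\mu\dim U_1$.

\emph{Step 2: short vectors modulo $U_1$.} We claim that for each $i\in I_0\setminus I$ there is an integer vector $y^{(i)}\in U_{I\cup\{i\}}\setminus U_I$ with $\dist(y^{(i)},U_1)\leq e^\mu$.

Let $Y$ attain the minimum $f(I\cup\{i\})$. If $Y\subseteq U_I$, this minimum is at least $f(I)+2\mu$, contrary to \eqref{increment}. So $Y'=Y\cap U_I$ has codimension one in $Y$. Let $y^{(i)}$ generate $Y\cap\ZZ^N$ modulo $Y'\cap\ZZ^N$. By (L2) and \eqref{increment},
\[
F_I(Y')+\log\dist(y^{(i)},Y')=f(I\cup\{i\})\leq f(I)+\mu.
\]
Here $F_I(Y')\geq f(I)$. The distance is at least $1$, because coordinate $i$ vanishes on $Y'$ and is a nonzero integer on $y^{(i)}$. Hence
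\[
\dist(y^{(i)},Y')\leq e^\mu,\qquad F_I(Y')\leq f(I)+\mu.
\]
It remains to show that $Y'\subseteq U_1$. Let $b=\dim Y'-\dim(Y'\cap U_1)$. The choice of $U_1$ gives $h(Y'+U_1)\geq h(U_1)+4\mu b$. By (L1), $h(Y'\cap U_1)\leq h(Y')-4\mu b$. Thus
\[
f(I)\leq F_I(Y'\cap U_1)\leq F_I(Y')-2\mu b\leq f(I)+\mu-2\mu b,
\]
so $b=0$. This proves the claim.

\emph{Step 3: defining $W$.} Let $U_2$ minimize $h(Y)+\mu\dim Y$ over $U_1\subseteq Y\subseteq\RR^N$, breaking ties by a fixed rule. Then $\mu\dim U_2\leq h(U_1)+\mu\dim U_1$, so $\dim U_2\leq5J$. Let $W$ be spanned by $U_2$ and the $y^{(i)}$. The $y^{(i)}$ span $U$ modulo $U_I$, so
\[
U+W=U+U_2=U_I+W.
\]
This gives both dimension bounds. Let $\mathcal F$ be the set of all $W$ obtained in this way.

\emph{Step 4: counting.} Put $\Xi=\frac32\exp(\pi\theta^2\sqrt N)$, and note that $e^{8\mu}=\sqrt N$. The space $U_1$ determines $U_2$. By (L2) and the choice of $U_2$, the projection of $\ZZ^N$ onto $U_2^\perp$ satisfies the hypothesis of \eqref{RM} with $a=-\mu$. It therefore has at most $\Xi$ vectors of norm at most $e^\mu$. So each $U_1$ gives at most $\Xi^N$ spaces $W$.

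To count the spaces $U_1$, let $j=\dim U_1\leq J$ and $\Lambda=U_1\cap\ZZ^N$. By (L4), $\Lambda$ has a basis with $\prod_a\|b_a\|\leq(je^{4\mu})^j\leq N^{2j}$. Its Gram matrix is integral, and each $\|b_a\|\geq1$. There are at most $N^{4j^2}$ choices for the diagonal. Given the diagonal, there are at most $\prod_{a<a'}3\|b_a\|\|b_{a'}\|\leq3^{j^2}N^{2j^2}$ choices for the other entries. This makes at most $N^{7j^2}$ Gram matrices.

By (L3) and the choice of $U_1$, the dual lattice $\Lambda^*$ satisfies the hypothesis of \eqref{RM} with $a=-4\mu$. So it has at most $\Xi$ vectors of norm at most $1$. The projection onto $U_1$ of the $i$th standard basis vector is one of them, and its inner products with $b_1,\dots,b_j$ are the $i$th coordinates of these basis vectors. The Gram matrix determines the list of possible tuples of inner products. Each Gram matrix thus comes from at most $\Xi^N$ bases. Altogether,
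\[
|\mathcal F|\leq(J+1)N^{7J^2}\Xi^{2N}.
\]
Since $N\log\Xi=O(N^{3/2}\log^2N)$, the stated bound follows.
\end{proof}

\subsection{Small Constellations}

\begin{proposition}[Counting by Lattices]\label{small}
Let $16\leq n\leq m$ and $Z\in\CC^{n\times m}$. The number of $X\in\A^{n\times m}$ with $\rank(X-Z)\leq r$ is at most $q^{rm+C\eta nm}$.
\end{proposition}
\begin{proof}
We may assume that $\eta<1$, since otherwise the bound is trivial. In particular, $q<\sqrt{\log n}$. For a subspace $V\subseteq\CC^n$, put
\[
g(V)=\max_{b\in\CC^n}\log_q|(V+b)\cap\A^n|.
\]
The function $g$ is monotone and satisfies $0\leq g(V)\leq\dim V$.

\emph{Step 1: a small family of subspaces.} We find $\epsilon=O(\eta^2)$ and a family $\mathcal G$ of subspaces of $\CC^n$, with $\log|\mathcal G|=O(\eta^2n^2)$, such that each $V$ has some $W\in\mathcal G$ with
\begin{equation}\label{approx}
\begin{aligned}
\dim(V+W)&\leq\dim V+\epsilon n,\\
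g(V)&\leq\dim W+\epsilon n.
\end{aligned}
\end{equation}
Let $N=nq$, and index the standard basis of $\RR^N$ by pairs $(i,a)$ with $1\leq i\leq n$ and $a\in\A$. Define the real-linear map $\psi\colon\RR^N\to\CC^n$ by $\psi(e_{i,a})=ae_i$. For $x\in\A^n$, put $\iota(x)=\sum_ie_{i,x_i}$, so that $\psi(\iota(x))=x$. Write $\overline Y$ for the complex span of $\psi(Y)$. Enlarging $Y$ by one real dimension enlarges $\overline Y$ by at most one complex dimension.

Take $K=\log(\theta\log N)=O(\log\log n)$. Let $U_V$ be the real span of $\ZZ^N\cap\psi^{-1}(V)$, and let $U$ minimize $h(Y)-K\dim Y$ over rational $Y\subseteq U_V$. Then $h(U)\leq KN$ and $\overline U\subseteq V$. By (L2), the projection of $U_V\cap\ZZ^N$ onto $U^\perp$ satisfies the hypothesis of \eqref{RM} with $a=K$.

If $x,x'\in(V+b)\cap\A^n$, then $\iota(x)-\iota(x')$ lies in $U_V\cap\ZZ^N$ and has norm at most $\sqrt{2n}$. By \eqref{RM}, the points $\iota(x)$ lie in at most $\frac32\exp(2\pi n/\log^2N)$ cosets of $U$. The points $x$ then lie in at most as many cosets of $\overline U$, whence
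\[
g(V)\leq\dim\overline U+O(n/\log^2n).
\]
Apply Lemma~\ref{height} to $U$, obtaining $W_0\in\mathcal F$, and set $W=\overline{W_0}$. Then $\dim(V+W)\leq\dim V+5J$ and $\dim\overline U\leq\dim W+J$. Since $J=O(\eta^2n)$ and $\log|\mathcal F|=O(\eta^2n^2)$, the family $\mathcal G=\{\overline{W_0}:W_0\in\mathcal F\}$ has the required properties.

\emph{Step 2: describing a matrix.} Let $V$ be the column space of $X-Z$. Adding $W$ to $V$ could increase $g$ considerably, so we first enlarge $V$. Choose $V'\supseteq V$ maximizing $g(V')-\eta^{-1}\dim V'$. Since $0\leq g\leq n$, we have $\dim V'\leq r+\eta n$. Let $W\in\mathcal G$ satisfy \eqref{approx} for $V'$. Then
\begin{equation}\label{dim}
\dim(V+W)\leq r+(\eta+\epsilon)n.
\end{equation}
By the maximality of $V'$,
\begin{align}
g(V+W)&\leq g(V'+W)\leq g(V')+\epsilon n/\eta\notag\\
&\leq\dim W+2\epsilon n/\eta.\label{rich}
\end{align}

Specify $W$ and a set of $j=\dim(V+W)-\dim W$ columns of $X-Z$ that span $V+W$ modulo $W$. There are at most $|\mathcal G|2^m$ choices for $W$ and the indices, and $q^{nj}\leq q^{mj}$ choices for these columns of $X$. Now $V+W$ is known. Every other column of $X$ lies in a known coset of $V+W$, so it has at most $q^{g(V+W)}$ possible values. By \eqref{dim} and \eqref{rich}, the total is at most
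\[
|\mathcal G|\,2^m\,q^{m(r+\eta n+\epsilon n+2\epsilon n/\eta)}=q^{rm+O(\eta nm)}.\qedhere
\]
\end{proof}

\section{Code Construction}\label{codes}

\subsection{Codes over Arbitrary Constellations}\label{arbitrary}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $P_r\leq q^{(n+r)m+E}$ for all $r$. Join two distinct elements of $(\A^{n\times m})^L$ when their sum-rank distance is less than $d$. The number of ordered pairs of equal or adjacent vertices is
\[
P=\sum_{r_1+\dots+r_L<d}\ \prod_{\ell=1}^LP_{r_\ell}
\leq(n+1)^Lq^{Lnm+(d-1)m+LE}.
\]
By Tur\'an's theorem, the graph has an independent set of size at least $q^{2Lnm}/P$. This set is a code with diversity gain at least $d$. Hence
\[
\Gamma\leq\frac{E+\log_q(n+1)}{nm}.
\]
Proposition~\ref{large} now gives \eqref{gapA}. Proposition~\ref{small}, summed over $Z\in\A^{n\times m}$, gives \eqref{gapB}.

We turn to \eqref{gapC}, whose lower bound is Proposition~\ref{plotkin}. If $q\geq(\log m)^{1/4}$, then $\log\log Q\leq q^5$, and \eqref{gapA} gives $\Gamma=O(1/\sqrt{\log q})$, which suffices. Otherwise $m>e^{16}$ and $\log\log Q\leq2\log m$. If $n\leq\sqrt m$, then \eqref{gapA} gives $\Gamma=O(m^{-1/2})$. If $n>\sqrt m$, then \eqref{gapB} gives $\Gamma=O((\log\log m)/(\log m)^{1/4})$. Both bounds are $O(1/\sqrt{\log\log m})$, as required. The last assertion follows from the upper bound in \eqref{gapC} and Proposition~\ref{plotkin}.
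\end{proof}

\subsection{Optimal Codes with Rectangular Blocks}

We recall the parameters of linearized Reed--Solomon codes \cite{MP}. For a field $\FF$ with $L<|\FF|<\infty$, and for $n\leq m'$ and $1\leq d\leq Ln$, they are explicit linear codes in $(\FF^{n\times m'})^L$ of size $|\FF|^{m'(Ln-d+1)}$ and minimum sum-rank distance $d$. In \cite{SK}, the field has the same size as the constellation. We use a larger field, and let the constellation occupy an additive subgroup of it.

\begin{theorem}[Rectangular Construction]\label{rect}
Let $q=p^s$ with $p$ prime, let $e$ be a divisor of $sm$ with $s\leq e\leq sm/n$, and let $\FF_{p^e}=\FF_p(\gamma)$. Suppose that a ring homomorphism $\phi\colon\ZZ[\A]\to\FF_{p^e}$ maps $\A$ bijectively onto the $\FF_p$-span of $1,\gamma,\dots,\gamma^{s-1}$. Then an explicit rate--diversity optimal code completely over $\A$ exists for every $L<p^e$ and every $1\leq d\leq Ln$. If $n$ divides $sm$, we may take $e=sm/n$, and the condition on $L$ becomes $L<q^{m/n}$.
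\end{theorem}

Such constellations exist for all $p,s,e$. For a primitive $(p^e-1)$th root of unity $\zeta$, take
\[
\A=\Bigl\{\sum_{i<s}b_i\zeta^i:b_i\in\{0,\dots,p-1\}\Bigr\},
\]
and let $\phi$ send $\zeta$ to a primitive element $\gamma$. Any $q$ algebraically independent numbers also satisfy the hypothesis.

\begin{proof}
Put $m'=sm/e$, so that $n\leq m'\leq m$. We first construct $w_1,\dots,w_m\in\FF_{p^e}^{m'}$ such that the vectors $\gamma^iw_j$ with $0\leq i<s$ form an $\FF_p$-basis. The argument is the balancing step from Rosenbrock's theorem in linear control theory \cite{Ros}.

Start from a basis $\{\gamma^iw_j:0\leq i<l_j\}$ in which $w_j$ is the $j$th standard vector and $l_j=e$ for $j\leq m'$, while $w_j=0$ and $l_j=0$ for $j>m'$. The lengths $l_j$ sum to $sm$. If they are not all $s$, then after relabelling we have $l_1>s>l_2$. For $c\in\FF_p$, replace $w_2$ by
\[
w_2+c\gamma^{l_1-l_2-1}w_1,
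\]
and replace $(l_1,l_2)$ by $(l_1-1,l_2+1)$. Leaving out the last vector of the new second chain, the new vectors span the same hyperplane as the old vectors other than $\gamma^{l_1-1}w_1$. The vector left out is $\gamma^{l_2}w_2+c\gamma^{l_1-1}w_1$, which lies outside that hyperplane for some $c\in\{0,1\}$. So we again have a basis. Repeating this step makes all lengths equal to $s$.

Let $W$ be the matrix with rows $w_1,\dots,w_m$. By the basis property, $\Psi(X)=\phi(X)W$ is a bijection from $\A^{n\times m}$ to $\FF_{p^e}^{n\times m'}$. A ring homomorphism takes vanishing minors to vanishing minors, so
\[
\rank(\Psi(X)-\Psi(X'))\leq\rank(X-X').
\]
Apply $\Psi^{-1}$ to each block of a linearized Reed--Solomon code over $\FF_{p^e}$ of distance $d$. The resulting code has diversity gain at least $d$ and size $p^{em'(Ln-d+1)}=q^{m(Ln-d+1)}$. It therefore attains \eqref{singleton}.
\end{proof}

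For $e=s$ we recover the SRA and SRB constructions of \cite{SK}. When $n$ divides $m$, the range $L<q^{m/n}$ also follows by expanding $\FF_{q^{m/n}}$ over $\FF_q$, so the interest lies in fractional exponents. For example, let $n_t=2$, $T=3$ and $\A=\{0,1,\zeta,1+\zeta\}$ with $\zeta=\exp(4\pi\sqrt{-1}/7)$. Then optimal codes exist for every $d$ and all $L\leq7$, whereas the condition $q>L$ allows $L\leq3$.

\subsection{Optimal Codes with Minimal Delay}

Now let $n_t=T=n\geq2$ and $d=3$. Here the condition $q>L$ is forced on every MSRD code over $\FF_q$, linear or not. Indeed, the sphere-packing bound \cite{BGR} reads
\[
1+L\frac{(q^n-1)^2}{q-1}\leq q^{2n},
\]
and this implies $L<q$. Space--time codes are not subject to this restriction.

\begin{theorem}[Beyond the Finite Field Bound]\label{square}
There is an absolute constant $c>0$ with the following property. Let $n_t=T=n\geq2$, and let $q$ be a power of $2$ that is large enough in terms of $n$. Let $\A$ consist of $q$ numbers algebraically independent over $\mathbb Q$, as almost every constellation of size $q$ does. Then rate--diversity optimal codes completely over $\A$ with $d=3$ exist for all $2\leq L\leq c\,4^{-n}q\log q$.
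\end{theorem}
\begin{proof}
Extend a bijection $\A\to\FF_q$ to a homomorphism $\phi$ on the polynomial ring $\ZZ[\A]$. Suppose that a difference $X-X'$ of $n\times n$ matrices over $\A$ has rank one. By unique factorization, it equals $uv^\intercal$ with $u,v$ over $\mathbb Q[\A]$. Its entries are linear forms, so $u$ or $v$ is constant. Two proportional nonzero forms of the shape $a-a'$ agree up to sign. Hence the nonzero rows agree up to sign, or the nonzero columns do. In characteristic two, $\phi(X-X')$ therefore lies in
\[
\mathcal R=\{uv^\intercal,\ vu^\intercal:u\in\FF_2^n,\ v\in\FF_q^n\}.
\]

Let $H\colon\FF_q^{n\times n}\to\FF_q^{2n}$ be a linear map whose kernel contains no matrix of rank $1$ or $2$. For $n=2$ take an isomorphism, and otherwise take a parity-check map of a one-block linearized Reed--Solomon code. Let $\mathcal E$ be the set of projective points represented by $H(\mathcal R\setminus\{0\})$. Then $|\mathcal E|\leq2^{n+2}q^{n-1}$, while the projective space has $p_0\geq q^{2n-1}$ points.

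Form a graph on $G=\mathrm{GL}_{2n}(\FF_q)$ by joining distinct $g,g'$ when $g\mathcal E\cap g'\mathcal E\neq\emptyset$. It is vertex transitive, and its degree is at most
\[
|G|\,|\mathcal E|^2/p_0\leq\Delta:=4^{n+2}|G|/q.
\]
If $g,g'$ form a triangle with the identity, there are six points of $\mathcal E$ with
\[
gx_1=y_1,\qquad g'x_2=y_2,\qquad gx_3=g'x_4.
\]
Take $g,g'$ independent and uniform. If $x_3\neq x_1$ or $x_4\neq x_2$, these equations hold with probability at most $p_0^{-2}(p_0-1)^{-1}$, because $G$ is doubly transitive on points. Otherwise $y_1=y_2$, there are only $|\mathcal E|^3$ choices of points, and the probability is $p_0^{-2}$. So each neighborhood spans at most
\[
|G|^2\left(\frac{|\mathcal E|^6}{p_0^2(p_0-1)}+\frac{|\mathcal E|^3}{p_0^2}\right)\leq C_n|G|^2q^{-3}
\]
edges, where $C_n$ depends only on $n$. This is at most $\Delta^2/\sqrt q$ for large $q$.

Alon, Krivelevich, and Sudakov \cite{AKS} proved that a graph of maximum degree at most $\Delta$, whose neighborhoods each span at most $\Delta^2/f$ edges, has chromatic number $O(\Delta/\log f)$ for $2\leq f\leq\Delta^2$. Taking $f=\sqrt q$, we get an independent set of size at least $c\,4^{-n}q\log q$. Choose distinct $g_1,\dots,g_L$ from it, and define
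\[
\mathcal X=\Bigl\{X\in(\A^{n\times n})^L:\sum_{\ell=1}^Lg_\ell H(\phi(X_\ell))=0\Bigr\}.
\]
There are $2n$ linear constraints, so $|\mathcal X|\geq q^{n(Ln-2)}$.

Suppose that two distinct codewords have sum-rank distance at most $2$. If they differ in one block, then $\phi$ maps the difference to an element of $\ker H$ of rank $1$ or $2$, which is impossible. If they differ in two blocks $\ell$ and $\ell'$, both differences have rank one. Then $g_\ell\mathcal E$ meets $g_{\ell'}\mathcal E$, which is also impossible. So $\mathcal X$ has diversity gain at least $3$ and attains \eqref{singleton}.
\end{proof}

\section{Concluding Remarks}\label{end}

The rate--diversity tradeoff can be approached over any constellation, with any number of fading blocks, precisely when $q^{\max\{n_t,T\}}$ is large. The requirement $q>L$ is not fundamental, either for approaching the tradeoff or for attaining it. Two questions remain.

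1) The bounds in \eqref{gapC} are far apart, and we do not know the true order of the gap. It would also be useful to have explicit, efficiently decodable codes with vanishing gap over a fixed constellation such as BPSK.

2) We have not determined the largest $L$ for which exactly optimal codes exist. In particular, for $n_t=T\geq2$ and $3<d<Ln$, we do not know whether $L$ can exceed $q$ by an unbounded factor.

\end{document}
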